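\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{sit}[thm]{Situation}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\dn}{down}

\begin{document}
\title{Lifting and Brill-Noether generality for pencils on metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the graphs on which tropical pencils behave like algebraic
ones. Every divisor of positive rank, for every choice of edge lengths on a
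graph, lifts to a pencil on a curve of the same genus if and only if among
any three disjoint cycles of the graph, one separates the other two. Generic
edge lengths satisfy the Brill-Noether theorem in rank one if and only if
the graph contains none of three explicit kinds of subgraph, of genus $3$
and $4$. There is no restriction on genus, degree or valence. We also prove
Baker's gonality conjecture for all graphs in the first class.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{cdpr}, Cools, Draisma, Payne and Robeva proved that a chain of
loops with generic edge lengths is Brill-Noether general. Cartwright, Jensen
and Payne \cite{cjp} then showed that divisors on such a chain lift to
algebraic curves with their rank. Both statements fail for other graphs. In
the course of comparing his limit linear series with those of Amini and
Baker \cite{ab}, Osserman \cite{os17} asked when a graph should be expected
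to be Brill-Noether general. He found two obstructions: a point separating
the graph into three or more pieces, and a separating set of four or more
parallel edges. A third example, the loop of loops, had been found by Lim,
Payne and Potashnik \cite{lpp}. All three failures occur in rank one. In this
paper we show that in rank one, and for generic edge lengths, these examples
account for everything. We also determine the graphs on which there is no
obstruction to lifting in rank one.

Call a graph \emph{aligned} if among any three pairwise disjoint cycles, one
meets every path between the other two. We begin by proving in Theorem
\ref{thm:sweep} that on an aligned graph, with arbitrary edge lengths, the
positivity of the rank of a divisor is always witnessed by a single rational
function, which we call a sweep. All of our positive results follow from
this.

We next show in Theorem \ref{thm:lift} that a divisor admitting a sweep is
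the specialization of a pencil on a curve of the same genus. Together with
the converse, this gives our first classification, Corollary
\ref{cor:lift}: \emph{every divisor of positive rank, for every choice of
edge lengths on $G$, lifts to a pencil if and only if $G$ is aligned.}
Sweeps can also be rounded. We conclude in Theorem \ref{thm:discrete} that
the discrete and metric gonalities of an aligned graph agree, so that aligned
graphs satisfy Baker's gonality conjecture \cite{baker}.

We then turn to generic edge lengths, and prove in Proposition
\ref{prop:petri} a tropical form of the Gieseker-Petri theorem for pencils.
This leads to our second classification, Corollary \ref{cor:bn}:
\emph{generic edge lengths on $G$ make every $W^1_d$ have the expected
dimension if and only if $G$ contains no flower, no banana and no loop of
loops.} These subgraphs are described in Definition \ref{def:subgraphs}. The
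first two are the smallest instances of Osserman's obstructions, except that
they are no longer required to separate $G$. For trivalent graphs the two
classifications coincide.

Earlier results concern particular families of graphs or small degrees. The
closest is the work of Mascuch and Teixidor i Bigas \cite{mt}, who ask for
graphs on which divisorial and geometric gonality agree for all edge
lengths. They prove this for trees with multiple edges, obtain lifts of the
same genus for paths with multiple edges, and show that a generic chain of
triple edges has maximal gonality. Degree $2$ is treated in \cite{abbr2} and
\cite{ky}, and degree $3$ by Melo and Zheng \cite{mz}. Trees of loops are
studied by Kailasa, Kuperberg and Wawrykow \cite{kkw}, and chains of loops
and theta graphs by Pflueger and Solomon \cite{ps}. In a different
direction, Luo and Manjunath \cite{lm} give a smoothing criterion for an
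individual limit linear series of rank one on a saturated metrized complex.

Finally, in \S \ref{sec:examples} we show that the known examples remain
obstructions inside any larger graph, which completes both classifications.
We also discuss their limits: we do not settle the corresponding questions
in higher rank, nor the question of which graphs have at least one
Brill-Noether general metric. An appendix contains an inequality for
hypergraphs which is needed in \S \ref{sec:generic}.

\section{Background on divisors on metric graphs}\label{sec:background}

In this section we fix our conventions, and state the lifting theorem that we
will use.

Throughout, $G$ is a finite connected graph of genus $g\geq 2$, possibly with
multiple edges. We assume that it has no loop edges and no vertices of
valence one. Subdividing loops and pruning leaves does not change the divisor
theory, so this loses nothing. A choice of edge lengths on $G$ gives a metric
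graph $\Gamma$, and the \textbf{vertices} of $\Gamma$ are those of $G$. A
\textbf{cycle} is an embedded circle.

\begin{defn}\label{def:subgraphs}
A \textbf{flower} is a union of three subgraphs, any two of which meet in a
single common vertex $x$, each consisting of a cycle and a path (its
\textbf{stem}) joining the cycle to $x$. Stems may have length zero. A
\textbf{star} is a flower whose three stems have positive length.

A \textbf{banana} is a union of four internally disjoint paths between two
distinct vertices.

A \textbf{loop of loops} is a union of three disjoint cycles $C_1,C_2,C_3$
and three paths $P_1,P_2,P_3$, where $P_i$ joins $C_i$ to $C_{i+1}$ (indices
are taken modulo $3$), and the interiors of the paths are disjoint from each
other and from the cycles. The two paths ending on a given cycle may end at
the same vertex.
\end{defn}

\begin{prop}\label{prop:aligned}
A graph is aligned if and only if it contains no star and no loop of loops.
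\end{prop}

\begin{proof}
In a star or a loop of loops, none of the three given cycles separates the
other two. Conversely, suppose that $C_1,C_2,C_3$ are disjoint cycles, none
separating the other two. Then each pair of them is joined through some
connected component of the complement of $C_1\cup C_2\cup C_3$. If one
component is adjacent to all three cycles, we find a star. Otherwise the
three pairs use three different components, and we find a loop of loops.
\end{proof}

A rational function $f$ on $\Gamma$ is continuous and piecewise linear with
integer slopes. The coefficient of $\dv f$ at a point is the sum of the
outgoing slopes there. For an effective divisor $E$, let $R(E)$ be the set of
$f$ with $E+\dv f\geq 0$. This set contains the constants, is closed under
taking maxima, and is compact modulo constants; moreover the slopes of its
elements are at most $\deg E$ in absolute value \cite{hmy}. A divisor has
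\textbf{positive rank} if every point of $\Gamma$ lies in the support of some
effective divisor linearly equivalent to it. By a theorem of Luo \cite{luo},
it is enough to check this at the vertices. We write
$W^1_d(\Gamma)\subseteq\Pic^d(\Gamma)$ for the set of classes of positive
rank, which is a finite union of polytopes \cite{lpp}, and we set
$$\rho=g-2(g-d+1).$$
The empty set has dimension $-\infty$.

\begin{defn}\label{def:general}
We say that $\Gamma$ is \textbf{general for pencils} if for all $d\leq g+1$,
the set $W^1_d(\Gamma)$ is empty when $\rho<0$ and has dimension $\rho$ when
$\rho\geq 0$.

The edge lengths $\ell_e$ are \textbf{generic} if the edges of no cycle
satisfy a nontrivial relation $\sum a_e\ell_e=0$ with integers
$|a_e|\leq g$.
\end{defn}

Thus generic lengths form the complement of finitely many hyperplanes. When
$0\leq\rho\leq g$, specialization from algebraic curves shows that
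$\dim W^1_d(\Gamma)\geq\rho$ for every $\Gamma$; see \cite{baker} and
Proposition 5.1 of \cite{pflueger}. So only the upper bound is in question.

Fix a complete algebraically closed non-archimedean field $K$ with value
group $\RR$ and residue field $\kappa$ of characteristic $0$. If $\Gamma$ is
a skeleton of a smooth projective curve $X$ over $K$, then retraction
specializes divisors on $X$ to divisors on $\Gamma$. It takes the divisor of
a nonzero rational function $h$ to $\dv\log|h|$.

\begin{defn}
A divisor $D$ on $\Gamma$ \textbf{lifts to a pencil} if there is a smooth
projective curve $X$ of genus $g$ over $K$ with skeleton $\Gamma$, and a line
bundle on $X$ with two independent sections which specializes to the class of
$D$.
\end{defn}

Such a divisor has positive rank, by Baker's specialization lemma
\cite{baker}. Recall that a map of metric graphs is a \textbf{finite harmonic
morphism} if it is surjective and piecewise linear with positive integer
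expansion factors, and if at each point $x$ the sum of the expansion factors
over a given tangent direction at the image of $x$ does not depend on that
direction. This sum is the local degree at $x$. We use the following case of
the lifting theorem of Amini, Baker, Brugall\'e and Rabinoff \cite{abbr1};
see also Corollary 3.8 of \cite{abbr2}.

\begin{thm}\label{thm:abbr}
Let $\varphi:\Gamma'\to T$ be a finite harmonic morphism to a metric tree,
with models chosen so that edges map linearly onto edges. Attach to each
vertex of both graphs a copy of $\PP^1_\kappa$, with a marked point for each
tangent direction. Suppose that for each vertex $x$ of $\Gamma'$ there is a
map from the line at $x$ to the line at $\varphi(x)$, such that the preimages
of the marked points are exactly the corresponding marked points, with
ramification indices equal to the expansion factors.

Then $\varphi$ is the map on skeleta induced by a finite morphism
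$X\to\PP^1_K$, where $X$ has the same genus as $\Gamma'$. The fibers of this
morphism specialize to the fibers of $\varphi$, counted with local degrees.
\end{thm}

\section{Sweeps on aligned graphs}\label{sec:sweeps}

In this section the edge lengths are arbitrary. Our goal is to describe
divisors of positive rank on an aligned graph in terms of one rational
function.

\begin{notn}\label{notn:m}
Let $E$ be effective, let $f\in R(E)$, and put $E'=E+\dv f$. For
$x\in\Gamma$, let $\up(x)$ be the sum of the positive outgoing slopes of $f$
at $x$, and $\dn(x)$ the sum of the absolute values of the negative ones.
Set
$$m(x)=E(x)+\up(x)=E'(x)+\dn(x).$$
\end{notn}

As $c$ decreases, the effective divisor $E+\dv\max(f,c)$ moves from $E$ to
$E'$, and $m(x)$ is its coefficient at $x$ when $c=f(x)$. The set $\{m=0\}$
is open, it has finitely many connected components, and $f$ is constant on
the closure of each.

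\begin{defn}\label{def:sweep}
The pair $(E,f)$ is a \textbf{sweep} if each connected component $A$ of
$\{m=0\}$ contains no cycle, and at each boundary point $x$ of $A$, at most
$m(x)$ tangent directions lead into $A$.
\end{defn}

Thus the regions which the moving divisor misses are trees, and there are
enough chips on the boundary of each to enter it from all sides at once.

\begin{thm}\label{thm:sweep}
Suppose that $G$ is aligned, and that $D$ is a divisor of positive rank on
$\Gamma$. Then there is a sweep $(E,f)$ with $E\sim D$. It can be chosen so
that each nonempty set of the form $\{f>c\}$ or $\{f<c\}$ is connected and
contains a cycle.
\end{thm}

The proof repeatedly moves a divisor towards a subgraph on which it has too
few chips. This is in the spirit of the treewidth bound of van Dobben de
Bruyn and Gijswijt \cite{dg}, although our subgraphs and our extremal choices
are different.

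\begin{defn}
A \textbf{core} is a nonempty connected subgraph $C$ of $G$ in which every
vertex has valence at least two. It is \textbf{rigid} for an effective
divisor $E$ if the restriction $E|_C$ is the only effective divisor in its
class on the metric graph $C$.
\end{defn}

There are finitely many cores, and each contains a cycle. A core which is
rigid for $E$ is rigid for any effective divisor whose restriction is at most
$E|_C$.

\begin{lem}\label{lem:max}
Let $E$ and $E'=E+\dv f$ be effective. If a core $C$ is rigid for $E$ and
meets the locus where $f$ is maximal, then it is contained in that locus, and
$E'|_C\leq E|_C$. If $C$ is rigid for $E'$ and meets the locus where $f$ is
minimal, then it is contained in that locus, and is rigid for $E$.
\end{lem}

\begin{proof}
On the maximum locus we have $\up=0$, so that $E\geq\dn$ and $E'\leq E$. If
$C$ met this locus without being contained in it, then for small
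$\epsilon>0$ the restriction to $C$ of $\max(f,\max f-\epsilon)$ would be a
nonconstant element of $R(E|_C)$. The second statement is the first one
applied to $-f$.
\end{proof}

\begin{notn}
Let $E$ be effective and $C$ a core. The functions in $R(E)$ which vanish on
$C$ form a compact set closed under maxima, so there is a largest one. We
denote it by $u_{E,C}$, and set
$$E^C=E+\dv u_{E,C}.$$
\end{notn}

This is the usual construction of a reduced divisor, carried out after
contracting $C$ to a point. We have $u_{E,C}\geq0$. If $E'=E+\dv f$ is
effective and $f$ has constant value $c$ on $C$, then
\begin{equation}\label{eq:same}
u_{E',C}=u_{E,C}-(f-c),\qquad\text{and hence}\qquad (E')^C=E^C.
\end{equation}

\begin{lem}\label{lem:reduced}
For every $f\in R(E^C)$ and every $c\in\RR$, each connected component of
$\{f>c\}$ meets $C$. If $E$ has positive rank, then $C$ is not rigid for
$E^C$.
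\end{lem}

\begin{proof}
Suppose that a component misses $C$. The function equal to $f-c$ on that
component and to $0$ elsewhere lies in $R(E^C)$, and adding it to $u_{E,C}$
contradicts maximality.

For the second statement, choose $z\in C$ outside the support of $E^C$, and
$f\in R(E^C)$ such that $z$ is in the support of $E^C+\dv f$. By the first
statement, the maximum locus of $f$ meets $C$. By Lemma \ref{lem:max}, $C$
cannot be rigid for $E^C$.
\end{proof}

\begin{lem}\label{lem:chain}
Suppose that $E$ is effective of positive rank, and that $C_0$ is a core
which is rigid for $E$. Then there are cores $C_0,C_1,\dots,C_k$, all rigid
for $E$, such that $C_{i+1}$ meets $C_i$ and is rigid for $E^{C_i}$, and such
that no core which is rigid for $E^{C_k}$ meets $C_k$.
\end{lem}

\begin{proof}
Given $C_i$, choose any core $C_{i+1}$ which meets $C_i$ and is rigid for
$E^{C_i}$, and stop if there is none. The function $u_{E,C_i}$ takes its
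minimum on $C_i$. By Lemma \ref{lem:max}, it therefore vanishes on $C_{i+1}$,
and $C_{i+1}$ is rigid for $E$. Thus $u_{E,C_{i+1}}\geq u_{E,C_i}$. The two
functions are different, because $C_{i+1}$ is not rigid for $E^{C_{i+1}}$ by
Lemma \ref{lem:reduced}. So no core is repeated, and the process stops.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sweep}]
We will construct $(E,f)$ with the following property.
\begin{equation}\label{eq:moves}
\text{If $f$ is constant on a core $Z$, then $Z$ is not rigid for the divisor
$m|_Z$.}
\end{equation}
Such a pair is a sweep. Indeed, a cycle in a component $A$ of $\{m=0\}$ would
violate \eqref{eq:moves}. Suppose that more than $m(x)$ directions at a
boundary point $x$ lead into $A$. The paths in $A\cup\{x\}$ connecting these
directions form a core $Z$, with $Z\smallsetminus\{x\}$ connected and
$m|_Z=m(x)[x]$. The maximum locus of a nonconstant function in $R(m|_Z)$ has
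no boundary point other than $x$, so it equals $\{x\}$. This requires $m(x)$
to be at least the valence of $x$ in $Z$, which it is not. So $Z$ again
violates \eqref{eq:moves}.

If some effective $E\sim D$ has no rigid core, we can take $f=0$. We
therefore assume that every effective $E\sim D$ has a rigid core. Call
$(E,P)$ an \emph{end} if $P$ is a core, $E=F^P$ for some effective $F\sim D$,
and no core which is rigid for $E$ meets $P$. Ends exist by Lemma
\ref{lem:chain}.

\smallskip
\emph{The first end.} Choose an end $(E,P)$ and a connected component $W$ of
$\Gamma\smallsetminus P$, with $W$ maximal under inclusion among all such
choices. We claim that every core which is rigid for $E$ lies in $W$.
Otherwise one of them lies in another component $W'$. Apply Lemma
\ref{lem:chain} to it. The resulting cores are rigid for $E$, so they avoid
$P$. Consecutive ones meet, so they all lie in $W'$. We obtain an end
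$(E^{C_k},C_k)$ for which a component of $\Gamma\smallsetminus C_k$ contains
$W\cup P$, contrary to the choice of $W$.

\smallskip
\emph{The second end.} By Lemma \ref{lem:chain} there are cores $Q$, rigid for
$E$, such that $(E^Q,Q)$ is an end. Each is disjoint from $P$. Choose $Q$ so
that the component $W_Q$ of $\Gamma\smallsetminus Q$ containing $P$ is
maximal, and put
$$f=u_{E,Q},\qquad E'=E^Q.$$
We claim that if $f$ is constant on a core $Z$ which is rigid for both $E$
and $E'$, then $Z\subseteq W_Q$.

Otherwise $Z$ lies in another component $W'$ of $\Gamma\smallsetminus Q$.
Apply Lemma \ref{lem:chain} to $E'$ and $C_0=Z$. As before, all the $C_i$ lie
in $W'$. We check by induction that $f$ is constant on $C_i$ and that $C_i$
is rigid for $E$. If this holds for $i$, then $(E')^{C_i}=E^{C_i}$ by
\eqref{eq:same}. Since $C_{i+1}$ is rigid for this divisor and meets $C_i$,
Lemma \ref{lem:max} shows that it is rigid for $E$, and that both
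$u_{E,C_i}$ and $u_{E',C_i}$ vanish on it. By \eqref{eq:same}, $f$ is
constant on it. Thus $C_k$ was an allowable choice for $Q$. But a component
of its complement contains $W_Q\cup Q$, a contradiction.

\smallskip
\emph{Verification of \eqref{eq:moves}.} Suppose that $f$ has constant value
$c$ on a core $Z$ which is rigid for $m|_Z$. Since $m\geq E$ and $m\geq E'$,
the core $Z$ is rigid for both. Hence $P$, $Q$ and $Z$ are pairwise disjoint.
By the two claims above, $P$ does not separate $Z$ from $Q$, and $Q$ does not
separate $Z$ from $P$. Choosing a cycle in each core and using that $G$ is
aligned, we see that $P$ and $Q$ lie in different components of
$\Gamma\smallsetminus Z$.

Put $u=u_{E,Z}$ and $u'=u_{E',Z}=u-(f-c)$. Both are nonnegative and vanish on
$Z$. By Lemma \ref{lem:reduced}, every component of $\{u>0\}$ meets $P$, and
every component of $\{u'>0\}$ meets $Q$. These two sets therefore lie in
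different components of $\Gamma\smallsetminus Z$. So $\min(u,u')=0$, which
says that $u=\max(f,c)-c$. It follows that $E^Z|_Z=m|_Z$, and this
contradicts Lemma \ref{lem:reduced}.

\smallskip
\emph{The level sets.} By Lemma \ref{lem:reduced} applied to $-f\in R(E')$,
each nonempty set $\{f<c\}$ is connected and contains $Q$. The sets
$\{f\leq c\}$ are then connected as well. We claim that at most one component
of $\{f>c\}$ contains a cycle. Suppose that distinct components $N_1,N_2$
contain cycles $Z_1,Z_2$. Both meet $P$, so $N_1\cup P\cup N_2$ is connected,
and it avoids $Q$. Also $N_1\cup\{f\leq c\}$ is connected, contains $Z_1$ and
$Q$, and avoids $Z_2$; the same holds with the indices exchanged. This is
impossible in an aligned graph.

It remains to flatten the other components. Let $c_0$ be the largest value of
$\min_C f$ over all cycles $C$. For $c<c_0$, let $U_c$ be the component of
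$\{f>c\}$ which contains a cycle. These sets decrease as $c$ increases, and
$U_c=\bigcup_{c<c'<c_0}U_{c'}$. Define
$$\tilde f(x)=\sup\{c<c_0: x\in U_c\}\leq f(x).$$
If $c=\tilde f(x)<f(x)$, then the component $N$ of $\{f>c\}$ containing $x$
has no cycle, and $\tilde f=c$ on $N$. The sets $N$ arising in this way are
disjoint, and each contains a vertex or a point where $f$ changes slope, so
there are finitely many. Thus $\tilde f$ is a rational function, obtained by
replacing $f$ on each $N$ with its boundary value.

Put $\tilde E=E'-\dv\tilde f$. On each $N$ this agrees with $E'$. Elsewhere
$\dn$ and $m$ are unchanged and $\up$ can only decrease, so $\tilde E\geq E$
there. Hence $\tilde E$ is effective. Let $Z$ be a core on which $\tilde f$
is constant. If $Z$ misses every $N$, then \eqref{eq:moves} for $Z$ is
unchanged. If $Z$ meets some $N$, then it is not contained in $N$. At each
boundary point $x$ of $N$, the number of directions into $N$ is at most
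$m(x)$, so we can move one chip a short distance along each direction
entering $Z\cap N$. Thus $(\tilde E,\tilde f)$ satisfies \eqref{eq:moves}.

Finally, the nonempty sets $\{\tilde f>c\}$ are the $U_c$. The nonempty sets
$\{\tilde f<c\}$ contain $Q$, and are connected by Lemma \ref{lem:reduced}
applied to $-\tilde f\in R(E')$.
\end{proof}

\section{Comparison to curves and to discrete graphs}\label{sec:lift}

We now give two applications of Theorem \ref{thm:sweep} in which no
genericity is needed. The first is to lifting. We turn a sweep into a map to
a tree which is ramified only along one path. For such maps the local
conditions of Theorem \ref{thm:abbr} are automatic, an observation also used
in \cite{mt}.

\begin{thm}\label{thm:lift}
If $(E,f)$ is a sweep on any metric graph $\Gamma$, then $E$ lifts to a
pencil. In particular, if $G$ is aligned, then every divisor of positive rank
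on $\Gamma$ lifts to a pencil.
\end{thm}

\begin{proof}
We first construct a metric tree $T$ and a map $\varphi:\Gamma\to T$. Let $A$
be a component of $\{m=0\}$, and let $\delta$ be the distance to the boundary
on its closure $\bar A$. Identify two points of $\bar A$ if they have the
same value $s$ of $\delta$ and lie in the same component of
$\{\delta\geq s\}$. The quotient is a finite metric tree $T_A$, rooted at the
image of the boundary, in which $\delta$ measures the distance to the root.
Let $T_0$ be the interval $f(\Gamma)$, which may be a point. Form $T$ by
attaching each $T_A$ by its root to the point $f(A)\in T_0$. Let $\varphi$ be
the quotient map on each $A$, and $f$ elsewhere. Then $\varphi$ is
surjective and contracts no segment, and its expansion factors are $1$ away
from $T_0$.

For $x\in\Gamma$ and a tangent direction $\tau$ at $\varphi(x)$, let
$\mu_\tau(x)$ be the sum of the expansion factors of the directions at $x$
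mapping to $\tau$. Put $k(x)=\max_\tau\mu_\tau(x)$. If $m(x)>0$, then the
numbers $\mu_\tau(x)$ are $\up(x)$, $\dn(x)$, and the numbers of directions
into the various $A$. Hence $k(x)\leq m(x)$. Now suppose $x\in A$. Since $A$
has no cycle, the directions in which $\delta$ increases have distinct
images. The other directions, of which there is at least one, map towards the
root. So in this case $k(x)=\mu_\tau(x)$ for the direction $\tau$ towards the
root.

For each $x$ and $\tau$, attach to $\Gamma$ at $x$ a total of
$k(x)-\mu_\tau(x)$ copies of the branch of $T$ in the direction $\tau$, each
mapping isometrically. Only finitely many trees are attached. We obtain a
finite harmonic morphism $\Gamma'\to T$, of local degree $k(x)$ at
$x\in\Gamma$ and $1$ elsewhere.

At each vertex of $T$, choose the marked points so that $0$ and $\infty$ are
reserved for the directions along $T_0$. At a vertex of $\Gamma'$ we then
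need a rational function of given degree, with given orders of zeros and
poles, and unramified over finitely many other given values. Any function
with the given orders will do, after multiplication by a general constant. We
take the preimages of the marked points as the marked points of the source.
Theorem \ref{thm:abbr} now gives $X\to\PP^1_K$, where $X$ has genus $g$ and
has $\Gamma$ as a skeleton.

Let $t\in T_0$ be the maximum of $f$, and retract the fiber over $t$ to
$\Gamma$. Its coefficient at $x$ is $k(x)$ if $\varphi(x)=t$, and is
otherwise $k(x)-\mu_\tau(x)$, where $\tau$ points towards $t$. This is $0$ if
$m(x)=0$, and is at most $m(x)-\up(x)=E(x)$ in all cases. So a fiber of
$X\to\PP^1_K$ specializes to a divisor which is at most $E$. Adding points of
$X$ which specialize to the remaining points of $E$ gives the required line
bundle. The last assertion follows from Theorem \ref{thm:sweep}.
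\end{proof}

The second application is to divisors supported on the vertices of $G$, with
all edges of length $1$. Their rank on $\Gamma$ equals their rank on the
discrete graph $G$ \cite{hkn}, \cite{luo}. The least degree of such a divisor
of positive rank is the gonality of $G$. It can exceed the gonality of
$\Gamma$ \cite{dsw}. Baker proved that the latter is at most
$\lceil g/2\rceil+1$, and conjectured the same for the former (Conjecture
3.10 of \cite{baker}).

\begin{thm}\label{thm:discrete}
Suppose that $G$ is aligned, and give every edge length $1$. If $\Gamma$ has
a divisor of degree $d$ and positive rank, then so does $G$. In particular,
the gonality of $G$ is at most $\lceil g/2\rceil+1$.
\end{thm}

\begin{proof}
Let $(E,f)$ be a sweep of degree $d$. Let $\hat f$ be linear on each edge,
with value $\lfloor f(v)\rfloor$ at each vertex $v$. Consider an edge $uv$
whose interior contains $a$ points of $E$ and $b$ points of $E'$, counted
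with multiplicity. The outgoing slopes $s_u,s_v$ of $f$ at its ends satisfy
$s_u+s_v=a-b$. Also $f(v)-f(u)$ lies in $[s_u-a,s_u+b]$, and hence so does
$\hat s=\hat f(v)-\hat f(u)$. Choose integers $0\leq i\leq a$ and
$0\leq j\leq b$ with $\hat s=s_u-i+j$. Move $i$ of the points of $E$ and $j$
of the points of $E'$ to $u$, and the others to $v$. Doing this on every
edge, we obtain effective divisors $\hat E$ and
$\hat E'=\hat E+\dv\hat f$ supported on vertices.

Let $\hat m$ be the function attached to $(\hat E,\hat f)$. The contribution
of our edge to $\hat m(u)-m(u)$ is $i+\max(\hat s,0)-\max(s_u,0)$, which is
nonnegative, and similarly at $v$. By Theorem \ref{thm:lift}, it is enough to
show that $(\hat E,\hat f)$ is a sweep.

Let $\hat A$ be a component of $\{\hat m=0\}$. If it contains no vertex, it is
an open edge, and there is nothing to check. Otherwise its vertices have
$m=0$, and an edge with both ends in $\hat A$ has $a=b=0$. So these vertices
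and edges form a subtree of one component $A$ of $\{m=0\}$, and $\hat A$ has
no cycle.

Let $v$ be a boundary point of $\hat A$. Call an edge from $v$ to a vertex
$u\in\hat A$ \emph{old} if $a=b=0$, and \emph{new} otherwise. Let $k$ be the
number of new edges. On each of them $s_u=\hat s=i=j=0$, so it contributes
$\min(a,b)$ to $\hat m(v)-m(v)$. If $f(v)>f(A)$, there are no old edges, and
$b\geq1$ on each new one, so $\hat m(v)\geq\hat E'(v)\geq k$. The case
$f(v)<f(A)$ is symmetric.

Suppose that $f(v)=f(A)$. Then $a,b\geq1$ on each new edge, so
$\hat m(v)\geq m(v)+k$. This suffices if $v\notin A$, since then there are at
most $m(v)$ old edges. If $v\in A$, there is at most one old edge, and $a=b$
on each new edge. We cannot have $a=b=1$: the two points would coincide,
giving a point with $m=1$ and two directions into $A$. Hence
$\hat m(v)\geq\max(1,2k)\geq k+1$, as required.
\end{proof}

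\section{The case of generic edge lengths}\label{sec:generic}

The purpose of this section is to prove the following.

\begin{thm}\label{thm:bn}
Suppose that $G$ contains no flower, no banana and no loop of loops. Then
$\Gamma$ is general for pencils whenever its edge lengths are generic.
\end{thm}

For an effective divisor $E$, let $H_E\subseteq H_1(\Gamma,\RR)$ be the
homology of the subgraph formed by the edges whose interiors contain no point
of $E$. This plays the role of the space of differentials vanishing on $E$.
The next statement is then the analogue of the injectivity of the Petri map
of a pencil.

\begin{prop}\label{prop:petri}
In the situation of Theorem \ref{thm:bn}, let $D$ have positive rank and
degree $d\leq g$. Then there are effective divisors $E\sim E'\sim D$ with
$$\dim(H_E+H_{E'})\geq 2(g-d+1).$$
\end{prop}

\begin{proof}
The graph is aligned by Proposition \ref{prop:aligned}. Let $(E,f)$ be as in
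Theorem \ref{thm:sweep}, and let $E'=E+\dv f$. If $S$ is a subgraph, we write
$E(S)$, $m(S)$, $\up(S)$ and so on for the sums over the \emph{vertices} of
$S$.

Let $I$ be the set of points in the support of $E$ which are not vertices.
Computing the Euler characteristic of $\Gamma\smallsetminus I$ gives
\begin{equation}\label{eq:HE}
\dim H_E=g-d+E(G)+\epsilon,\qquad
\epsilon=\sum_{x\in I}(E(x)-1)+b_0(\Gamma\smallsetminus I)-1\geq0.
\end{equation}
The same holds for $E'$, with a number $\epsilon'\geq 0$.

Let $Y$ be the spanning subgraph of $G$ formed by the edges on whose
interiors $m$ vanishes. Suppose that neither $E$ nor $E'$ has a point in the
interior of any edge of some cycle. Then $f$ is linear on each of these
edges, with slope at most $d\leq g$ in absolute value. By genericity all the
slopes vanish, so the cycle lies in $Y$. Thus
$H_E\cap H_{E'}=H_1(Y,\RR)$, and it is enough to prove that
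\begin{equation}\label{eq:goal}
E(G)+E'(G)+\epsilon+\epsilon'\geq b_1(Y)+2.
\end{equation}

Let $S$ be a connected component of $Y$, let $c$ be the value of $f$ on $S$,
and let $V$ be the set of vertices of $S$ with $m>0$. If $V$ is empty, then
$b_1(S)=0$ by the definition of a sweep. Suppose that $V$ is nonempty. Let
$\alpha$ be $1$ if $\up(S)=0$ and $0$ otherwise, and let $\beta$ be $1$ if
$\dn(S)=0$ and $0$ otherwise. We claim that
\begin{equation}\label{eq:local}
E(S)+E'(S)\geq b_1(S)+\alpha+\beta.
\end{equation}

To see this, we define a collection of disjoint connected subsets of
$\Gamma\smallsetminus V$, called regions, each with a multiplicity
$\mu_A(x)$ at every $x\in V$. Each component $A$ of $S\smallsetminus V$ is a
region, and $\mu_A(x)$ is the number of directions from $x$ into it. If
$\alpha=0$, then $\{f>c\}$ is a region, with multiplicities $\up(x)$. If
$\beta=0$, then $\{f<c\}$ is a region, with multiplicities $\dn(x)$. In all
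cases $\mu_A(x)\leq m(x)$. Let $V_A$ be the nonempty set of $x\in V$ with
$\mu_A(x)>0$, and put $\mu_A=\sum_x\mu_A(x)$. The components of
$S\smallsetminus V$ contain no cycles, so
\begin{equation}\label{eq:euler}
\sum_A(\mu_A-1)=\big(b_1(S)+|V|-1\big)+\big(\up(S)-1+\alpha\big)
+\big(\dn(S)-1+\beta\big).
\end{equation}

If $\mu_A(x)\geq2$, then $A\cup\{x\}$ is connected and contains a cycle. For
the last two kinds of region this is part of Theorem \ref{thm:sweep}. Since
$G$ contains no flower, this happens for at most two regions at each $x$.
Therefore
$$\sum_{A:\,x\in V_A}(\mu_A(x)-1)\leq 2m(x)-2.$$
Next, regard the sets $V_A$ as the edges of a hypergraph on $V$. Internally
disjoint paths in its incidence graph give internally disjoint paths in
$\Gamma$. Since $G$ contains no banana, Lemma \ref{lem:hypergraph} gives
$$\sum_A(|V_A|-1)\leq 3(|V|-1).$$
Adding these inequalities, we get $\sum_A(\mu_A-1)\leq 2m(S)+|V|-3$. Since
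$2m=E+E'+\up+\dn$, comparison with \eqref{eq:euler} proves \eqref{eq:local}.

We now sum \eqref{eq:local} over the components of $Y$. To obtain
\eqref{eq:goal}, it is enough to show that either some component has
$\alpha=1$ or $\epsilon\geq1$, and likewise for $\beta$ and $\epsilon'$. The
two statements are symmetric, so we prove the first. Let $M$ be the maximum
locus of $f$. It contains a cycle, and $m=E$ on it. If $M$ contains a vertex
with $m>0$, then the component of $Y$ through that vertex has $\alpha=1$.
Suppose that there is no such vertex. If $M\neq\Gamma$, then its boundary is
contained in $I$, so $\Gamma\smallsetminus I$ is disconnected and
$\epsilon\geq1$. If $M=\Gamma$, then $\{m=0\}=\Gamma\smallsetminus I$, so $I$
is nonempty. If we had $\epsilon=0$, each point of $I$ would have $m=1$ and
two directions into the same component of $\{m=0\}$. This is not allowed in a
sweep.
\end{proof}

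\begin{proof}[Proof of Theorem \ref{thm:bn}]
For $d=g+1$ the assertion is the Riemann-Roch theorem, so let $d\leq g$. If
$W^1_d(\Gamma)$ is nonempty, then Proposition \ref{prop:petri} gives
$2(g-d+1)\leq g$, that is, $\rho\geq 0$.

The tangent space of $\Pic^d(\Gamma)$ is dual to $H_1(\Gamma,\RR)$. Moving one
point of a divisor along an edge $e$ moves its class in the direction of the
functional which takes the coefficient of $e$. Define the type of an
effective divisor to be its number of points at each vertex and in each open
edge. There are finitely many types of degree $d$. The classes of the
divisors with the same type as $E$ lie in the image of a polytope parallel to
the annihilator of $H_E$. By Proposition \ref{prop:petri}, $W^1_d(\Gamma)$ is
thus covered by finitely many polytopes, each parallel to the annihilator of
a space of dimension at least $2(g-d+1)$. Hence
$\dim W^1_d(\Gamma)\leq\rho$. The opposite inequality was recalled in
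\S \ref{sec:background}.
\end{proof}

\section{Examples and further discussion}\label{sec:examples}

It remains to prove the converses of Theorems \ref{thm:lift} and
\ref{thm:bn}. We first review the three basic examples, and then show that
they persist in any graph containing them.

\begin{ex}\label{ex:flower}
On a flower with center $x$, the divisor $D_0=2[x]$ has positive rank for all
edge lengths: its two points can travel down any stem and then around the
cycle. Here $\rho=-1$. This is the first of the examples in \S 6 of
\cite{os17}. When the flower is a star, it is known that $D_0$ does not lift
to a pencil \cite{abbr2}, \cite{ky}.

For later use, suppose that we have a star, and let $z_i$ be the point of the
$i$th cycle opposite its stem. Since $z_i$ is not equivalent to any other
point, $2[z_i]$ is the only effective divisor equivalent to $D_0$ which
contains $z_i$. Write it as $D_0+\dv f_i$. At $x$, the function $f_i$ has
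outgoing slope $-2$ along the $i$th stem and $0$ along the other two.
\end{ex}

\begin{ex}\label{ex:banana}
On a banana, the sum $D_0$ of the two ends has positive rank for all edge
lengths, and again $\rho=-1$. This is the second of the examples in \S 6 of
\cite{os17}.
\end{ex}

\begin{ex}\label{ex:loops}
On a loop of loops, let $\ell_i$ be the length of $P_i$. Let $D_0$ have one
point on each $P_i$, at distance $t_i$ from $C_i$. Its class depends only on
$t=t_1+t_2+t_3$, and varies nontrivially with $t$. If
$$\max_i\ell_i<t<\min_{i\neq j}(\ell_i+\ell_j),$$
then for each $i$ we can arrange that $t_i=0$ and $t_{i-1}=\ell_{i-1}$. The
two points on $C_i$ can then move towards each other along an arc between
them, and so $D_0$ has positive rank. Thus $\dim W^1_3\geq1$ when the
$\ell_i$ satisfy the strict triangle inequalities, although $\rho=0$. This is
the example of \cite{lpp}. That such divisors need not lift was observed by
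Luo; see Example 5.13 of \cite{abbr2}.

For later use, take all $\ell_i=1$ and all $t_i=\theta$, where
$1/3<\theta<1/2$. Let $z_i$ be the midpoint of one of the arcs into which the
ends of the paths divide $C_i$. Then $D_0\sim2[z_i]+[w_i]$ with $w_i$ in the
interior of $P_{i+1}$. The points $z_i$ and $w_i$ have valence two and
connected complement, so $[z_i]+[w_i]$ does not move. Hence $2[z_i]+[w_i]$ is
the only effective divisor equivalent to $D_0$ which contains $z_i$. Write it
as $D_0+\dv f_i$. Then $f_i$ has nonzero slope on the arc containing $z_i$.
After adding a constant, it equals $\theta$ on $C_{i+1}$ and $1-\theta$ on
$C_{i-1}$.
\end{ex}

To pass to a larger graph, we make the additional cycles long and put one
point on each.

\begin{sit}\label{sit:long}
Let $H$ be a connected subgraph of $G$, of genus $g-k$, with given edge
lengths, and fix $d_0\geq0$. Extend $H$ to a connected spanning subgraph $H'$
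of the same genus, giving the new edges any lengths. Give each of the $k$
remaining edges $e$ a length greater than $3(d_0+k)$ times the total length
of $H'$, and choose a point $p_e$ in its middle third. For an effective
divisor $D_0$ of degree $d_0$ on $H$, put $D=D_0+\sum_e[p_e]$.
\end{sit}

\begin{lem}\label{lem:long}
In Situation \ref{sit:long}, if $D_0$ has positive rank on $H$, then $D$ has
positive rank on $\Gamma$. Consequently
$$\dim W^1_{d_0+k}(\Gamma)\geq\dim W^1_{d_0}(H)+k.$$
Moreover, every $f\in R(D)$ has nonpositive slope in each direction leaving
$H$, so that $D_0+\dv(f|_H)\geq(D+\dv f)|_H$.
\end{lem}

\begin{proof}
Attaching trees does not change ranks, so $D_0$ has positive rank on $H'$.
Given a vertex $v$, choose $f$ on $H'$ with $D_0+\dv f\geq[v]$. The values of
$f$ at the ends of a long edge $e$ differ by less than a third of its length.
So we can extend $f$ over $e$ to be constant except on one interval, where it
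descends from $p_e$ with slope $1$. Then $D+\dv f\geq[v]$. For the dimension,
note that the directions in $\Pic(\Gamma)$ of the $k$ long edges form a basis
of the annihilator of $H_1(H,\RR)$.

Now let $f\in R(D)$. If $f$ had positive outgoing slope at one end of a long
edge $e$, its slope would be at least $1$ up to $p_e$, and at least $0$ beyond
it. Its values at the two ends would then differ by at least a third of the
length of $e$. This is impossible, since its slopes on $H'$ are bounded by
$d_0+k$. Hence $f|_{H'}\in R(D_0)$. As $D_0$ has no points on the trees
attached to $H$, the slopes leading into these trees are also nonpositive.
\end{proof}

\begin{cor}\label{cor:lift}
For a graph $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is aligned;
\item $G$ contains no star and no loop of loops;
\item for every choice of edge lengths, every divisor of positive rank lifts
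to a pencil.
\end{enumerate}
\end{cor}

\begin{proof}
By Proposition \ref{prop:aligned} and Theorem \ref{thm:lift}, it is enough to
show that (3) fails if $G$ contains a star or a loop of loops $H$. Take the
lengths, $D_0$, $z_i$ and $f_i$ from Example \ref{ex:flower} or
\ref{ex:loops}, and form $\Gamma$ and $D$ as in Situation \ref{sit:long}.
Suppose that $D$ lifts to a pencil on $X$. For each $i$, choose a nonzero
section $s_i$ in the pencil which vanishes at a point specializing to $z_i$.
Its divisor specializes to $D+\dv F_i$ for some $F_i\in R(D)$. By Lemma
\ref{lem:long} and the uniqueness in the examples, $F_i|_H=f_i+c_i$ for a
constant $c_i$. In particular no two of the $s_i$ are proportional. We can
thus scale them so that $s_1+s_2+s_3=0$, and choose the constants so that
$F_i-F_j=\log|s_i/s_j|$.

Suppose that $H$ is a loop of loops. We use tropical dependence, as in
\cite{jp}: the maximum of $F_1,F_2,F_3$ is attained at least twice at every
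point. At a general point of the arc containing $z_i$, this forces the two
constant functions $F_{i-1}$ and $F_{i+1}$ to agree. So
$\theta+c_{i-1}=1-\theta+c_{i+1}$. Summing over $i$ gives $\theta=1/2$, a
contradiction.

Suppose that $H$ is a star with center $x$. The divisor $D_0+\dv f_i$ has
coefficient $0$ at $x$. By Lemma \ref{lem:long}, no zero of $s_i$ specializes
to $x$, and $F_i$ has slope $0$ in every direction at $x$ which leaves $H$.
Put $h=-s_1/s_2$, so that $h-1=s_3/s_2$. Along the three stems, $\log|h|$ has
slopes $(-2,2,0)$ and $\log|h-1|$ has slopes $(0,2,-2)$. Both have slope $0$
in all other directions at $x$ in the analytification of $X$. We must have
$|h|=1$ at $x$, since otherwise $|h-1|$ would equal $|h|$ or $1$ near $x$. So
$h$ reduces to a function $\bar h$ on the residue curve at $x$, with
$$\dv\bar h=2q_1-2q_2,\qquad\dv(\bar h-1)=2q_3-2q_2$$
for distinct points $q_i$. This curve is rational because $X$ has genus $g$.
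But in characteristic $0$, a double cover of $\PP^1$ by $\PP^1$ has only two
ramification points.
\end{proof}

\begin{cor}\label{cor:bn}
For a graph $G$, the following are equivalent:
\begin{enumerate}
\item $G$ contains no flower, no banana and no loop of loops;
\item all generic edge lengths make $\Gamma$ general for pencils;
\item the edge lengths for which $\dim W^1_{g-1}(\Gamma)\leq g-4$ are dense.
\end{enumerate}
If all vertices have valence at most three, these are also equivalent to the
conditions of Corollary \ref{cor:lift}.
\end{cor}

\begin{proof}
Theorem \ref{thm:bn} shows that (1) implies (2), and (2) clearly implies (3).
Suppose that (1) fails. Apply Lemma \ref{lem:long} to Example \ref{ex:flower}
or \ref{ex:banana}, with $d_0=2$ and $k=g-3$, or to Example \ref{ex:loops},
with $d_0=3$ and $k=g-4$. We obtain a nonempty open set of edge lengths for
which $\dim W^1_{g-1}(\Gamma)\geq g-3$, so (3) fails. Finally, if all valences
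are at most three, then there are no bananas, and every flower is a star.
\end{proof}

So for generic lengths, the single degree $g-1$ detects whether a graph is
general for pencils.

\begin{ex}
A chain with at most three edges between adjacent vertices contains none of
the three subgraphs. Corollary \ref{cor:bn} therefore gives a positive
answer, in rank one and including the dimension statement, to Question 5.4 of
\cite{os16}. It also applies to every trivalent graph without three disjoint
cycles, such as the cube and the Petersen and Heawood graphs. Corollary
\ref{cor:lift} and Theorem \ref{thm:discrete} apply more widely. For
instance, they cover all wheels, the complete graphs $K_n$ with
$4\leq n\leq8$, and the complete bipartite graphs $K_{5,n}$ for every
$n\geq2$, since none of these has three disjoint cycles.
\end{ex}

We close with two questions which our results leave open. The first concerns
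higher rank. By Riemann-Roch, Theorem \ref{thm:bn} also gives the expected
dimension for the loci $W^r_d$ with $g-d+r=2$. Beyond this, our three
subgraphs are not the only obstructions. Jensen \cite{jensen} showed that
every metric on the Heawood graph, which has genus $8$, carries a divisor of
degree $7$ and rank $2$. By Corollary \ref{cor:bn}, this failure cannot be
seen in the dimensions of the loci $W^1_d$ for generic lengths. We do not
know the complete list of obstructions in rank two.

The second concerns special choices of lengths. If $G$ contains one of the
three subgraphs, we have shown that $\Gamma$ fails to be general for pencils
on a nonempty open set of lengths. For the separating configurations of
\cite{os17}, it fails for all lengths. We do not know which of the remaining
graphs are general for pencils for some choice of lengths.

\begin{thebibliography}{ABBR15b}

\bibitem[AB15]{ab}
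Omid Amini and Matthew Baker, \emph{Linear series on metrized complexes of
algebraic curves}, Mathematische Annalen \textbf{362} (2015), 55--106.

\bibitem[ABBR15a]{abbr1}
Omid Amini, Matthew Baker, Erwan Brugall\'e, and Joseph Rabinoff,
\emph{Lifting harmonic morphisms I: metrized complexes and Berkovich
skeleta}, Research in the Mathematical Sciences \textbf{2} (2015), Article 7.

\bibitem[ABBR15b]{abbr2}
Omid Amini, Matthew Baker, Erwan Brugall\'e, and Joseph Rabinoff,
\emph{Lifting harmonic morphisms II: tropical curves and metrized
complexes}, Algebra \& Number Theory \textbf{9} (2015), 267--315.

\bibitem[Bak08]{baker}
Matthew Baker, \emph{Specialization of linear systems from curves to graphs},
Algebra \& Number Theory \textbf{2} (2008), 613--653.

\bibitem[CDPR12]{cdpr}
Filip Cools, Jan Draisma, Sam Payne, and Elina Robeva, \emph{A tropical proof
of the Brill-Noether theorem}, Advances in Mathematics \textbf{230} (2012),
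759--776.

\bibitem[CJP15]{cjp}
Dustin Cartwright, David Jensen, and Sam Payne, \emph{Lifting divisors on a
generic chain of loops}, Canadian Mathematical Bulletin \textbf{58} (2015),
250--262.

\bibitem[DG20]{dg}
Josse van Dobben de Bruyn and Dion Gijswijt, \emph{Treewidth is a lower bound
on graph gonality}, Algebraic Combinatorics \textbf{3} (2020), 941--953.

\bibitem[DSW21]{dsw}
Josse van Dobben de Bruyn, Harry Smit, and Marieke van der Wegen,
\emph{Discrete and metric divisorial gonality can be different},
arXiv:2106.12568.

\bibitem[HKN13]{hkn}
Jan Hladk\'y, Daniel Kr\'al', and Serguei Norine, \emph{Rank of divisors on
tropical curves}, Journal of Combinatorial Theory, Series A \textbf{120}
(2013), 1521--1538.

\bibitem[HMY12]{hmy}
Christian Haase, Gregg Musiker, and Josephine Yu, \emph{Linear systems on
tropical curves}, Mathematische Zeitschrift \textbf{270} (2012), 1111--1140.

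\bibitem[Jen16]{jensen}
David Jensen, \emph{The locus of Brill-Noether general graphs is not dense},
Portugaliae Mathematica \textbf{73} (2016), 177--182.

\bibitem[JP14]{jp}
David Jensen and Sam Payne, \emph{Tropical independence I: shapes of divisors
and a proof of the Gieseker-Petri theorem}, Algebra \& Number Theory
\textbf{8} (2014), 2043--2066.

\bibitem[KKW]{kkw}
Sameer Kailasa, Vivian Kuperberg, and Nicholas Wawrykow, \emph{Chip-firing on
trees of loops}, preprint.

\bibitem[KY15]{ky}
Shu Kawaguchi and Kazuhiko Yamaki, \emph{Rank of divisors on hyperelliptic
curves and graphs under specialization}, International Mathematics Research
Notices \textbf{2015} (2015), 4121--4176.

\bibitem[LM18]{lm}
Ye Luo and Madhusudan Manjunath, \emph{Smoothing of limit linear series of
rank one on saturated metrized complexes of algebraic curves}, Canadian
Journal of Mathematics \textbf{70} (2018), 628--682.

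\bibitem[LPP12]{lpp}
Chang Mou Lim, Sam Payne, and Natasha Potashnik, \emph{A note on
Brill-Noether theory and rank-determining sets for metric graphs},
International Mathematics Research Notices \textbf{2012} (2012), 5484--5504.

\bibitem[Luo11]{luo}
Ye Luo, \emph{Rank-determining sets of metric graphs}, Journal of
Combinatorial Theory, Series A \textbf{118} (2011), 1775--1793.

\bibitem[MT26]{mt}
Benjamin Mascuch and Montserrat Teixidor i Bigas, \emph{Divisors and harmonic
morphisms on metric graphs of pseudocompact type}, arXiv:2609.38821.

\bibitem[MZ25]{mz}
Margarida Melo and Angelina Zheng, \emph{Tropical trigonal curves},
arXiv:2501.03903, and \emph{Tropical trigonal curves: the general case},
arXiv:2509.09502.

\bibitem[Oss16]{os16}
Brian Osserman, \emph{Dimension counts for limit linear series on curves not
of compact type}, Mathematische Zeitschrift \textbf{284} (2016), 69--93.

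\bibitem[Oss17]{os17}
Brian Osserman, \emph{Limit linear series and the Amini-Baker construction},
arXiv:1707.03845.

\bibitem[Pfl17]{pflueger}
Nathan Pflueger, \emph{Special divisors on marked chains of cycles}, Journal
of Combinatorial Theory, Series A \textbf{150} (2017), 182--207.

\bibitem[PS22]{ps}
Nathan Pflueger and Noah Solomon, \emph{Twice-marked banana graphs \&
Brill-Noether generality}, arXiv:2211.17258.

\end{thebibliography}

\end{document}
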